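\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bL}{\overline{L}{}}

\title{\normalsize\textbf{GAUSS DIAGRAM FORMULAS FOR GENERIC PROJECTIONS OF $(2\ell-1)$-DIMENSIONAL KNOTS IN $\bbR^{3\ell}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We express the Haefliger invariant of a smooth knot $S^{2\ell-1}\hookrightarrow\bbR^{3\ell}$ through tangential data and the double points of an arbitrary generic projection to a hyperplane. The formula is an identity in $\pi_{2\ell-1}S^\ell$, and it determines the knot for every $\ell\geq2$ other than $3$ and $7$. It extends the formula of Gauniyal and Turchin to projections with Whitney umbrellas, and to the $\bbZ_2$-valued invariant for odd $\ell$. For $\ell=3,7$ we show that the same data do not determine the knot. We also prove the conjecture of Gauniyal and Turchin that Sakai's crossing change formula holds for all generic projections.
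\end{abstract}

\section{Introduction}

A \textit{long knot} is a smooth embedding $\bbR^n\hookrightarrow\bbR^{n+q}$ that differs from the standard inclusion $\cU$ only on a compact set. For $q\geq3$, long knots and knotted $n$-spheres have the same abelian group of isotopy classes. Haefliger \cite{HAE} proved that for $\ell\geq2$
$$
\pi_0Emb_\partial(\bbR^{2\ell-1},\bbR^{3\ell})\approx
\begin{cases}\bbZ&\text{for even }\ell,\\ \bbZ_2&\text{for odd }\ell.\end{cases}
$$
The \textit{Haefliger trefoil} $\cT$ is a generator, by \cite{HAE2} in the even case and by Koytcheff \cite{RK} in the odd case. The \textit{Haefliger invariant} $\cH$ is the isomorphism with $\cH(\cT)=1$.

One would like to read $\cH(F)$ from the projection $f$ of a knot $F$ to a hyperplane, as Goussarov, Polyak and Viro \cite{GPV} do for finite-type invariants of classical knots. The role of the Gauss diagram is played by the $(\ell-1)$-manifolds $L^+$ and $L^-$ of overcrossing and undercrossing points in $\bbR^{2\ell-1}$. Suppose that $\ell=2k$ and that $f$ is a generic immersion. In this case Sakai \cite{SAK} computed the effect of a crossing change on $\cH$, and Gauniyal and Turchin \cite[Theorem~4.1]{GT} proved that
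\begin{equation}\label{eq:GT}
\cH(F)=\frac12lk(L^+,L^-)+\frac16E(f)+\frac13\Omega_{S^{2k}}(f),
\end{equation}
where $E$ is Ekholm's linking invariant and $\Omega_{S^{2k}}$ is the rational Smale invariant. A generic projection, however, need not be an immersion: it has Whitney umbrellas along an $(\ell-2)$-manifold $\Sigma$. Then $L^\pm$ are not cycles, and none of the three terms is defined. The extension of \eqref{eq:GT} to this case is left open in \cite{GT}, and the extension of Sakai's formula is conjectured in \cite[\S4.3]{GT}.

We remove both the immersion hypothesis and the parity hypothesis. A normal framing of $F$ provides two more manifolds $P$ and $P'$ with boundary $\Sigma$. They consist of the points where the normal component of the vertical vector has a fixed direction, or the opposite one. They close up the Gauss diagram to three cycles
$$K^+=L^+\cup P,\qquad K^-=L^-\cup P,\qquad K'=L^+\cup P'.$$
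After rounding the corners of $K^\pm$, the cycle $K^-$ misses $K'$, and $K^+$ is a framed submanifold, with a class $[K^+]\in\pi_{2\ell-1}S^\ell$. Every knot has a canonical framing, and for this framing our formula reads
\begin{equation}\label{eq:intro}
3\,\cH(F)\,\omega=lk(K^-,K')\,\omega-[K^+],
\end{equation}
where $\omega\in\pi_{2\ell-1}S^\ell$ is the Whitehead square. The element $\omega$ has infinite order for even $\ell$, and order two for odd $\ell\neq3,7$ by Adams \cite{AD}. So \eqref{eq:intro} determines $\cH(F)$ for all $\ell\neq3,7$. We give no formula for $\ell=3,7$, and we prove that the data used here cannot give one.

The proof compares two invariants of a knot with a normal vector field: the twisting of the field, and the linking class of the push-off. For even $\ell$ and rational coefficients, this comparison is the cabling argument of \cite[\S4.2]{GT}. It is also close to Takase's formula \cite{TAK}, which uses the Hopf invariant of the normal field given by a Seifert surface. Here we make the comparison integral, and we compute the linking class from the projection without analysing Reidemeister moves.

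\medskip
\textbf{Outline of the paper:} Section~\ref{s:double} constructs $K^\pm$ and $K'$. In Section~\ref{s:links}, Theorem~\ref{t:link} computes the homotopy class of a sphere in a knot complement from the projection. For two-component links it detects the torsion and covers odd $\ell$, which the rational invariants of \cite[Theorem~3.8]{GT} do not.

Section~\ref{s:formula} contains the main result, Theorem~\ref{t:main}, which is \eqref{eq:intro} for an arbitrary framing. Corollary~\ref{c:smale} shows that the correction for the framing is given by a Smale invariant whenever $\ell+1$ is not a power of two. Theorem~\ref{t:cross} proves the crossing change conjecture, and Proposition~\ref{p:37} treats $\ell=3,7$. Appendix~\ref{s:app} proves a lemma on Stiefel manifolds used in Corollary~\ref{c:smale}.

\medskip
\textbf{Notation:} Throughout, $\ell\geq2$ and $n=2\ell-1$. We write $\bbR^{3\ell}=\bbR^n\times\bbR^{\ell+1}$ and $\bbR^{\ell+1}=\bbR^\ell\times\bbR e$, where $e$ is the upward unit vector. The unit sphere $S^\ell\subset\bbR^{\ell+1}$ is oriented by $T_eS^\ell=\bbR^\ell$. A knot is written $F=(f,h)$, with projection $f$ and height $h$.

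\medskip
\textbf{Orientation, linking and framing conventions:} Boundaries are oriented with the outward normal first. A cooriented submanifold is oriented so that its orientation followed by its coorientation is positive. Let $B$ be cooriented of codimension $\ell$, and let $D$ be an $\ell$-chain. Then $D\cdot B$ counts intersection points, with signs comparing the orientation of $D$ to the coorientation of $B$. In $\bbR^n$ or $S^n$ we put $lk(\partial D,B)=D\cdot B$. For even $\ell$ this is symmetric and agrees with \cite{GT}. For odd $\ell$, chains, intersection numbers and linking numbers are taken modulo two.

A closed framed $(\ell-1)$-submanifold $K$ of $\bbR^n$ or $S^n$ has a Pontryagin--Thom class $[K]\in\pi_nS^\ell$. We fix the sign of $\omega=\pm[id,id]$ by letting it be the class of the standardly framed Hopf link with linking number one. Then
\begin{equation}\label{eq:sum}
[K_1\sqcup K_2]=[K_1]+[K_2]+lk(K_1,K_2)\,\omega.
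\end{equation}
Indeed, pull $K_1$ away from $K_2$, and remove from $S^n\times[0,1]$ a small ball around each intersection point of the two traces. Each ball contributes a Hopf link. For even $\ell$, let $sl(K)$ be the linking number of $K$ with its shift along the first framing vector. This is the Hopf invariant of $[K]$, and it takes the value $2$ on $\omega$.

\section{The set of double points and its completion}\label{s:double}

Let $F\colon M\hookrightarrow\bbR^{3\ell}$ be a long knot ($M=\bbR^n$) or a knotted sphere ($M=S^n$). Its projection $f$ is \textit{generic} if it has no triple points, its double points are transverse intersections of two immersed sheets, and its singular points have the normal form
\begin{equation}\label{eq:umb}
(r,w,z)\mapsto(r^2/2,\,rw,\,w,\,z),\qquad(r,w,z)\in\bbR\times\bbR^\ell\times\bbR^{\ell-2}.
\end{equation}
This holds after a small perturbation of $F$, see \cite[\S2]{GT}.

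Let $\Sigma\subset M$ be the singular set, $L\subset M$ the set of double points, and $\tau$ the involution of $L$ with $f\tau=f$. Write $L=L^+\sqcup L^-$, where $h>h\tau$ on $L^+$. In the chart \eqref{eq:umb}, the closure of $L$ is $\{w=0\}$, the involution changes the sign of $r$, and $\partial h/\partial r\neq0$. Hence $\bL^\pm=L^\pm\cup\Sigma$ are compact manifolds with boundary $\Sigma$, with collar coordinate $|h-h\tau|$.

\subsection{Orientation and framing of $L$}

Over $M\setminus\Sigma$ we have the rank $\ell$ bundle
$$N_x=\bbR^{3\ell-1}/\operatorname{im}df_x=\bbR^{3\ell}/(\operatorname{im}dF_x+\bbR e),$$
oriented so that $T_xM\oplus N_x$ is positive in $\bbR^{3\ell-1}$. For $x\in L$, the map $df_x$ identifies the normal space of $L$ in $M$ with $N_{\tau x}$. This coorients $L$. For even $\ell$ we get the Ekholm orientation of \cite[\S2.1]{GT}, and $\tau$ preserves it. The chain $\bL=\bL^+-\bL^-$ is a cycle. If $F$ is long and $f$ is an immersion, then $N$ has an oriented trivialization, unique up to homotopy, so $L$ is framed.

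\subsection{The completed Gauss diagram}\label{ss:complete}

Let $F$ be long. A \textit{framing} of $F$ is a family of linear maps $\phi_x\colon\bbR^{\ell+1}\to\bbR^{3\ell}$, standard outside a compact set, such that $(dF_x,\phi_x)$ is invertible. Framings exist by Subsection~\ref{ss:tw}. Given one, write
$$e=dF_x(u_0(x))+\phi_x(s(x)).$$
The map $s\colon\bbR^n\to\bbR^{\ell+1}$ equals $e$ near infinity, and $s^{-1}(0)=\Sigma$. Zero is a regular value of $s$, because in \eqref{eq:umb} the vector $e$ is a nonzero multiple of $(r,w,0,0)$ modulo tangent vectors. Put $\hat s=s/|s|$ outside $\Sigma$. The framing identifies $N$ with $\hat s^*TS^\ell$. This preserves orientations near infinity, and hence everywhere.

The restriction of $\hat s$ to $L^\pm$ extends smoothly to $\bL^\pm$, and the two extensions are opposite on $\Sigma$. Call $c\in S^\ell$ \textit{generic} if $c$ and $-c$ are regular values of $\hat s$ and are not values of these extensions. Almost every $c$ is generic, and a generic $c$ differs from $\pm e$. Fix such a $c$ and set
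$$P=s^{-1}(\bbR_{\geq0}\,c),\qquad P'=s^{-1}(\bbR_{\leq0}\,c),\qquad K'=\bL^+\cup P',\qquad v(x)=\phi_x(c).$$
The compact manifolds $\bL^+,\bL^-,P,P'$ have common boundary $\Sigma$ and disjoint interiors. At an interior point $x$ of $P$ or $P'$, we identify the normal space with $N_x$ by $-d\hat s$. This coorients $P$ and $P'$.

To round the corners of $\bL^\pm\cup P$ in a definite way, consider
$$K_\epsilon=\{(x,y)\in\bbR^n\times\bbR^n\mid F(x)+\epsilon v(x)-F(y)\in\bbR_{>0}\,e\}.$$
Let $K^+$ and $K^-$ be its images under $(x,y)\mapsto x$ and $(x,y)\mapsto y$.

\begin{lemma}\label{l:round}
The following hold for all sufficiently small $\epsilon>0$.
\begin{enumerate}[(a)]
\item $K_\epsilon$ is a closed $(\ell-1)$-manifold, cut out transversally. Both projections embed it, and $K^\pm$ is obtained from $\bL^\pm\cup P$ by rounding the corner and a small isotopy.
\item $K^-$ is disjoint from $K'$.
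\item At $(x,y)\in K_\epsilon$, the map $d(F+\epsilon v)_x$ identifies the normal space of $K^+$ with $N_y$. As $\epsilon\to0$, these isomorphisms converge on $L^+$ and on $P\setminus\Sigma$, up to positive factors, to those chosen above.
\end{enumerate}
Moreover, $K'$ is a cycle.
\end{lemma}

\begin{proof}
For $x,u\in\bbR^n$ and $t,a\geq0$, put $y=x-tu$ and
\begin{equation}\label{eq:Psi}
\Psi(x,u,t,a)=\int_0^1dF_{x-rtu}(u)\,dr+a\,v(x)-e.
\end{equation}
Then $t\Psi=F(x)+ta\,v(x)-F(y)-te$. So $K_\epsilon$ is the level set $\{ta=\epsilon\}$ in $\mathcal Z=\Psi^{-1}(0)\cap\{ta\leq\epsilon_0\}$, for $\epsilon\leq\epsilon_0$.

Since $F$ is a long embedding and $v$ is nowhere tangent to it, there are $\kappa,\epsilon_0>0$ with
\begin{equation}\label{eq:lip}
|F(x)+\epsilon v(x)-F(y)|\geq\kappa(|x-y|+\epsilon)\qquad\text{for }0\leq\epsilon\leq\epsilon_0.
\end{equation}
Hence $|u|+a\leq1/\kappa$ on $\mathcal Z$. The coordinate $t$ is bounded because $h$ is. The coordinate $x$ is bounded as well, because far away the equation becomes $u+ac=e$, which has no solution. Thus $\mathcal Z$ is compact.

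On the face $t=0$ we have
\begin{equation}\label{eq:face}
\Psi=dF_x(u-u_0(x))+\phi_x(ac-s(x)).
\end{equation}
The zero set on this face is regular, and $x$ identifies it with $P$. The zero set on the corner $t=a=0$ is also regular, and it is $\Sigma$. On the face $a=0$ the zero set is $\bL^+$, with $y=\tau x$ and $t=h(x)-h(y)$. It is regular for $t>0$ because the double points are transverse.

So near $\{ta=0\}$ the set $\mathcal Z$ is an $\ell$-manifold with corners. Its faces are $P$ and $\bL^+$, with defining functions $t$ and $a$, and its level sets $\{ta=\epsilon\}$ round the corner between them. The maps $x$ and $y$ send the union of the faces bijectively to $\bL^+\cup P$ and to $\bL^-\cup P$. They are embeddings near the corner, since for generic $c$ the inward directions of $\bL^\pm$ and $P$ are independent modulo $T\Sigma$. This gives (a).

Away from the corner, (b) follows from the disjointness of the interiors. Near a point of the corner, $s(y)=ac+tb+o(a+t)$, where $b/|b|$ is the limit of $\hat s$ along $L^-$. So $\hat s(y)$ is close to the shortest arc from $c$ to $b/|b|$. On $P'$ we have $\hat s=-c$, and at nearby points of $L^+$ the value of $\hat s$ is close to $-b/|b|$. Neither of these two points is on the arc, which proves (b).

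Statement (c) is clear on $L^+$. In general, $t\,\partial_x\Psi\equiv d(F+\epsilon v)_x$ modulo $\operatorname{im}dF_y$. By \eqref{eq:face}, the normal component of $\partial_x\Psi$ at the zeros with $t=0$ is $-ds$. This gives (c) on $P$. It follows that $\bL^+\cup P$, with our coorientations, is the limit of the cycles $K^+$, so it is a cycle. Replacing $c$ by $-c$ shows the same for $K'$.
\end{proof}

We orient $K^-$ through the diffeomorphism $K^+\to K^-$, $x\mapsto y$. An oriented trivialization of $TS^\ell$ over $S^\ell\setminus\{-c\}$ trivializes $N$ outside $P'$. By (b) and (c), it gives a framing of $K^+$, unique up to homotopy. We call $(K^+,K^-,K')$ the \textit{completed Gauss diagram}.

\section{Link invariants}\label{s:links}

\subsection{Formula for the linking class}

Let $F\colon M\hookrightarrow\bbR^{3\ell}$ be a long knot or a knotted sphere with generic projection, and let $C$ be its complement. Let $C_0\subset C$ be obtained by removing the vertical rays above $F(\bL^+)$, which have codimension $2\ell$. Let $R\subset C_0$ be the set of points that lie above the knot. Each point $q\in R$ lies above exactly one point $F(\rho(q))$, and $\rho(q)$ belongs to $M_0=M\setminus\bL^+$. The set $R$ is a closed submanifold of $C_0$ with normal bundle $\rho^*N$. A meridian sphere, oriented so that it meets $R$ positively, identifies $\pi_nC$ with $\pi_nS^\ell$.

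A generic map $Y\colon S^n\to C$ has image in $C_0$ and is transverse to $R$. Put $K=Y^{-1}(R)$, and write $\rho$ also for the induced map $K\to M_0$. By general position, there is a homotopy $D\colon K\times[0,1]\to M\setminus\Sigma$ from a constant map to $\rho$. We take $D$ generic and regard it as a chain with boundary $\rho(K)$. Transporting a positive basis of $N$ along $D$ trivializes the normal bundle $\rho^*N$ of $K$. Let $[K]_D\in\pi_nS^\ell$ be the resulting class.

\begin{thm}\label{t:link}
The homotopy class of $Y$ in $\pi_nC=\pi_nS^\ell$ is
$$[Y]=[K]_D-(D\cdot L^+)\,\omega.$$
\end{thm}

\begin{example}
For a two-component link $X\sqcup Y$, in the notation of \cite{GT}, the class of $Y$ in the complement of $X$ is $[L^+_{YX}]_D-(D\cdot L^+_{XX})\,\omega$, where $D$ contracts $L^-_{XY}$ in $X$. For $\ell\neq3,7$, a two-component link is determined by the knot types of its components and its two linking classes \cite{HAE3}. In these dimensions, Theorems~\ref{t:link} and~\ref{t:main} therefore give formulas for a complete set of invariants of two-component links.
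\end{example}

\begin{proof}[Proof of Theorem~\ref{t:link}]
\textit{Step 1.} The set $C_0\setminus R$ consists of the points that are neither on nor above the knot. It contains a lower half-space and is preserved by downward translations, so it is weakly contractible. The map $\rho\colon R\to M_0$ is a homotopy equivalence, because $R$ is an open subset of $M_0\times\bbR$ whose fibers are nonempty intervals.

Let $T$ be the Thom space of $N|_{M_0}$. By excision, the collapse map $C_0\to T$ is a homology equivalence. Both spaces are simply connected, since $\ell\geq2$, so it is a weak equivalence. We obtain a homomorphism
$$\Lambda\colon\pi_nT\approx\pi_nC_0\to\pi_nC=\pi_nS^\ell.$$
A fiber sphere of $T$ corresponds to a meridian. Hence $\Lambda$ is the identity on classes carried by a fiber sphere.

Elements of $\pi_nT$ are represented by closed submanifolds $K\subset S^n$, each equipped with a map to $M_0$ and an isomorphism of its normal bundle with the pullback of $N$. Denote such a class by $\langle K\rangle$. For $K=Y^{-1}(R)$ we have $[Y]=\Lambda\langle K\rangle$. The proof of \eqref{eq:sum} applies in $\pi_nT$, with $\omega$ carried by a fiber sphere, since all positively oriented fiber spheres are homotopic.

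\textit{Step 2.} Consider $K\times[0,1]\subset S^n\times[0,1]$, with the map $D$ and with normal bundle identified with $D^*N$. The map $D$ takes values in $M_0$, except at finitely many points $p_j\in D^{-1}(L^+)$. Remove a small ball $B_j$ around each $p_j$, meeting $K\times[0,1]$ in a disk $\delta_j$. The remaining cobordism shows that
$$\Lambda\langle K\rangle=[K]_D+\sum_j\Lambda\langle\partial\delta_j\rangle,$$
where $\partial\delta_j$ is viewed in $\partial B_j$. Let $\varepsilon_j$ be the sign of $p_j$ in $D\cdot L^+$. It remains to show that $\Lambda\langle\partial\delta_j\rangle=-\varepsilon_j\omega$.

\textit{Step 3.} Let $x=D(p_j)$. Above $F(x)$, the vertical cylinders over neighborhoods of $x$ and of $\tau x$ are two transverse sheets of codimension $\ell$. View $B_j$ as a normal disk bundle of $\delta_j$, and embed it in $C$ as follows. Send $\delta_j$ to the first sheet by $D$, at a fixed large height. Send the normal fibers of $\delta_j$ to normal fibers of that sheet, by the given identification with $N$. By transversality we may arrange that $B_j$ meets the second sheet in the central fiber $\delta_j'$.

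Then $\partial B_j$ lies in $C_0$ and meets $R$ in $\partial\delta_j\sqcup\partial\delta_j'$. The second sheet is cooriented by $N_{\tau x}$, and so is $L^+$ at $x$. Hence
$$lk(\partial\delta_j,\partial\delta_j')=\delta_j\cdot\delta_j'=\varepsilon_j.$$
The data on $\partial\delta_j'$ extend over $\delta_j'$, because a neighborhood of $\tau x$ lies in $M_0$. Thus $\langle\partial\delta_j'\rangle=0$. Since $\partial B_j$ is null-homotopic in $C$, formula \eqref{eq:sum} gives $0=\Lambda\langle\partial\delta_j\rangle+\varepsilon_j\omega$.
\end{proof}

\subsection{The linking class of a push-off}

A \textit{normal field} on a long knot $F$ is a nowhere tangent vector field $v$ along $F$ that equals a constant $v_\infty\in S^\ell$ outside a compact set. Restrict the push-off $F+\epsilon v$ to a large ball, and close it up by a hemisphere in the half-space $\bbR^n\times\bbR_{>0}v_\infty$. Let $\lambda(F,v)\in\pi_nC=\pi_nS^\ell$ be the class of this sphere. It is invariant under isotopy of the pair $(F,v)$ and additive under concatenation.

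\begin{cor}\label{c:push}
For the field $v=\phi(c)$ of Subsection~\ref{ss:complete},
\begin{equation}\label{eq:lam}
\lambda(F,v)=[K^+]-lk(K^-,K')\,\omega.
\end{equation}
If $f$ is a generic immersion, then also
\begin{equation}\label{eq:lamimm}
\lambda(F,-e)=[L^+]-lk(L^-,L^+)\,\omega.
\end{equation}
\end{cor}

\begin{proof}
In both cases $v_\infty\neq e$, so no point of a sufficiently large closing hemisphere lies above the knot. For the field $-e$, Theorem~\ref{t:link} applies with $K=L^+$ and $\rho=\tau$, and gives \eqref{eq:lamimm}.

For the field $\phi(c)$, the theorem applies by Lemma~\ref{l:round}, with $K=K^+$ and $\rho(K)=K^-$. Since $lk(K^-,K')=D\cdot L^++D\cdot P'$, it suffices to prove
$$[K^+]=[K^+]_D+(D\cdot P')\,\omega.$$
The trivialization of $N$ outside $P'$ frames $K^+\times[0,1]$ away from the finite set $D^{-1}(P')$. Remove small balls around these points, as in Step 2. Each contributes a standard sphere $\partial\delta$ whose framing is twisted by the clutching function of $TS^\ell$. The $J$-homomorphism takes this clutching function to $\pm\omega$, see \cite{JW}. This settles the case of odd $\ell$.

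For even $\ell$ we determine the sign. Let $\varepsilon$ be the sign of the point in $D\cdot P'$, which is the local degree of $\hat s\circ D$. The first framing vector is pulled back from a vector field on $S^\ell$ with a single zero, of index $2$. So it extends to a normal section over $\delta$ with a single zero, of index $2\varepsilon$. Therefore $sl(\partial\delta)=2\varepsilon$, and the contribution is $\varepsilon\omega$.
\end{proof}

\section{Formula for the Haefliger invariant}\label{s:formula}

\subsection{Tangential invariants}\label{ss:tw}

Let $\mathcal M\simeq V_{3\ell,n}$ be the space of injective linear maps $\bbR^n\to\bbR^{3\ell}$. It lies in the space $\mathcal X$ of continuous odd maps $S^{n-1}\to\bbR^{3\ell}\setminus0$. Haefliger and Hirsch \cite[\S1]{HH} showed that the inclusion of the Stiefel manifold $V_{m,n}$ in the space of odd maps $S^{n-1}\to S^{m-1}$ induces isomorphisms on $\pi_j$ for $j\leq2(m-n)-2$. In our case, $\pi_j\mathcal M\approx\pi_j\mathcal X$ for $j\leq n+1$.

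For a long knot $F$, define
$$G_F(x,t)(u)=\frac{F(x+tu)-F(x-tu)}{2t}\quad\text{for }t>0,\qquad G_F(x,0)=dF_x.$$
As $(x,t)\to\infty$, this odd map converges uniformly to $\cU$. So $G_F$ is a map from the one-point compactification $D^{n+1}$ of $\bbR^n\times[0,\infty)$ to $\mathcal X$, and it is a null-homotopy of $dF\colon S^n\to\mathcal M$. By the result just quoted, $G_F$ is homotopic relative to the boundary to a map $D^{n+1}\to\mathcal M$, unique up to such homotopy. Trivialize the cokernel bundle of this map over the disk, in the standard way at $\infty$. On the boundary we obtain a framing of $F$, well defined up to homotopy, which we call \textit{canonical}.

Canonical framings are preserved by isotopy. They are also preserved by concatenation. Indeed, if $F$ is the concatenation of $F_1$ and $F_2$, then $G_F-\cU=(G_{F_1}-\cU)+(G_{F_2}-\cU)$. Both summands tend to zero at infinity. When the knots are far apart, the summands can therefore be cut off to have supports in disjoint half-balls, without leaving $\mathcal X$.

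In the canonical framing, a normal field $v$ becomes a map $S^n\to S^\ell$. Its class
$$tw(F,v)\in\pi_nS^\ell$$
is the \textit{twisting} of $v$. It is invariant under isotopy and additive under concatenation.

The pair $(dF,v)$ also has a \textit{Smale invariant} $\Omega(F,v)\in\pi_nV_{3\ell,n+1}$, defined without any framing. Let $i\colon S^\ell\to V_{3\ell,n+1}$ be the fiber of the projection to $V_{3\ell,n}$. Lifting the null-homotopy of $dF$ shows that
\begin{equation}\label{eq:smale}
\Omega(F,v)=i_*tw(F,v).
\end{equation}
If $f$ is an immersion, the isomorphism $\pi_nV_{3\ell-1,n}\approx\pi_nV_{3\ell,n+1}$ identifies its usual Smale invariant $\Omega(f)$ with $\Omega(F,-e)$.

For even $\ell$, the element $\omega$ spans $\pi_nS^\ell\otimes\bbQ$, and $i_*\omega$ has infinite order by Lemma~\ref{l:stiefel}. So rationally $\Omega=\Omega_\bbQ\cdot i_*\omega$ for a unique number $\Omega_\bbQ$. This number is half the Hopf invariant of the twisting. For immersions it is $\Omega_{S^{2k}}$ from \eqref{eq:GT}, with $[id,id]$ normalized as $\omega$.

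\subsection{The formula}

\begin{thm}\label{t:main}
Let $\ell\geq2$, and let $F\colon\bbR^{2\ell-1}\hookrightarrow\bbR^{3\ell}$ be a long knot with generic projection $f$, possibly with Whitney umbrellas. Choose a framing $\phi$ and a generic $c\in S^\ell$. Let $(K^+,K^-,K')$ be the completed Gauss diagram, and put $v=\phi(c)$. Then, in $\pi_{2\ell-1}S^\ell$,
\begin{equation}\label{eq:main}
3\,\cH(F)\,\omega=lk(K^-,K')\,\omega-[K^+]+tw(F,v).
\end{equation}
The last term vanishes for the canonical framing. If $f$ is an immersion, then also
\begin{equation}\label{eq:mainimm}
3\,\cH(F)\,\omega=lk(L^-,L^+)\,\omega-[L^+]+tw(F,-e).
\end{equation}
For $\ell\neq3,7$, each of these identities determines $\cH(F)$.
\end{thm}

In most dimensions the canonical framing can be avoided altogether.

\begin{cor}\label{c:smale}
Keep the hypotheses of Theorem~\ref{t:main}.
\begin{enumerate}[(a)]
\item If $\ell$ is even, then
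\begin{equation}\label{eq:even}
\cH(F)=\frac13lk(K^-,K')-\frac16sl(K^+)+\frac13\Omega_\bbQ(F,v).
\end{equation}
If moreover $f$ is an immersion, then
\begin{equation}\label{eq:evenimm}
\cH(F)=\frac12lk(L^+,L^-)-\frac1{12}sl(L)+\frac13\Omega_\bbQ(f).
\end{equation}
\item If $\ell$ is odd and $\ell+1$ is not a power of two, then $\Omega(F,v)-i_*[K^+]$ lies in the subgroup $\{0,i_*\omega\}\approx\bbZ_2$, and
$$\cH(F)=lk(K^-,K')+\big(\Omega(F,v)-i_*[K^+]\big)\in\bbZ_2.$$
If moreover $f$ is an immersion, then in the same sense
\begin{equation}\label{eq:oddimm}
\cH(F)=lk(L^+,L^-)+\big(\Omega(f)-i_*[L^+]\big).
\end{equation}
\end{enumerate}
\end{cor}

Formula \eqref{eq:evenimm} is \eqref{eq:GT} with $-\frac12sl(L)$ in place of $E(f)$. For $\ell=2^j-1\geq15$, Theorem~\ref{t:main} determines $\cH$, but we do not claim that $tw$ can be replaced by the Smale invariant.

\begin{example}\label{e:trefoil}\textbf{The Haefliger trefoil:} We construct a model of $\cT$ with immersed projection for which
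\begin{equation}\label{eq:tref}
tw(\cT,-e)=0,\qquad\lambda(\cT,-e)=-3\omega.
\end{equation}
Take $\alpha>2\beta>0$ and indices modulo $3$. The Borromean link consists of the boundaries of the three flat $2\ell$-disks
$$\{(\mathbf x_1,\mathbf x_2,\mathbf x_3)\in(\bbR^\ell)^3\mid\mathbf x_j=0,\ |\mathbf x_{j+1}|\leq\alpha,\ |\mathbf x_{j+2}|\leq\beta\},$$
with smoothed corners. The $j$-th disk misses the $(j+1)$-st sphere. Rotate the link so that $(1,\dots,1)$ points upward. Each disk then projects injectively.

The double points were computed by Sakai \cite[\S3]{SAK}. Each sphere contains two Hopf links, unlinked from each other, one in $L^+$ and one in $L^-$. The two components of each Hopf link come from the crossings with the two other spheres. All six Hopf links have the same linking number. As in \cite[Example~3.6]{GT}, we orient the spheres so that it is $-1$. This fixes the sign of $\cH$.

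Place the link far from the standard $\bbR^n$, in a horizontal direction. Join the $j$-th disk to a small ball $B_j\subset\bbR^n$ by a thin solid tube, respecting orientations. We get three $2\ell$-disks $\Delta_j$ with $\Delta_j\cap\bbR^n=B_j\subset\partial\Delta_j$. By general position of the core arcs, the tubes can be chosen so that $\Delta_j$ misses $\partial\Delta_{j+1}$, each $\Delta_j$ projects by an immersion, and the boundaries of the tubes add no double points to the projection.

For $\mathbf t\in[0,1]^3$, let $F_{\mathbf t}$ be the long immersion that pushes $B_j$ across $\Delta_j$ as $t_j$ goes from $0$ to $1$. Then $F_{(0,0,0)}=\cU$ and $F_{(1,1,1)}=\cT$, and the family has two properties:
\begin{enumerate}[(i)]
\item The vector $-e$ is nowhere tangent to $F_{\mathbf t}$.
\item A double point of $F_{\mathbf t}$ is a pair in $B_j\times B_{j+1}$ for some $j$, and it can occur only if $t_j>0$ and $t_{j+1}<1$.
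\end{enumerate}

\textit{The twisting.} Let $\gamma(r)=(r,r,r)$. Let $\gamma_j$ be a path in the cube with the same ends that first raises $t_{j+1}$ to $1$ and then raises the other coordinates. Choose symmetric functions $\chi_j\colon\bbR^n\times\bbR^n\to[0,1]$ with $\chi_j=1$ on $B_j\times B_{j+1}$, whose supports are compact, disjoint, and away from the diagonal. Put
$$\Gamma_r(x,y)=F_{\mathbf t}(x)-F_{\mathbf t}(y),\qquad\text{where }\ \mathbf t=\gamma(r)+\sum_j\chi_j(x,y)\big(\gamma_j(r)-\gamma(r)\big).$$
This function is antisymmetric, and by (ii) it is nonzero off the diagonal. Hence $\Gamma_r(x+tu,x-tu)/2t$ defines a based homotopy of maps $(D^{n+1},S^n)\to(\mathcal X,\mathcal M)$ from the constant map to $G_\cT$. On the boundary it is $dF_{\gamma(r)}$. So the canonical framing of $\cT$ is the one carried along the regular homotopy $F_{\gamma(r)}$. By (i), $tw(\cT,-e)=0$.

\textit{The linking class.} Split $L^\pm$ into three parts, one for each pair of spheres, and expand \eqref{eq:lamimm} by \eqref{eq:sum}. The terms that involve only the pair $(j,j+1)$ add up to $\lambda(F_{\mathbf t},-e)$, where $t_j=t_{j+1}=1$ and $t_{j+2}=0$. This class is zero, because by (i) and (ii), lowering first $t_j$ and then $t_{j+1}$ is an isotopy to $(\cU,-e)$. The remaining terms are linking numbers between different parts. Only the three Hopf links in $L^+$ contribute, and they give $-3\omega$.

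Both computations apply without change to the mirror image $(f,-h)$ of $\cT$, which therefore also satisfies \eqref{eq:tref}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\theta(F,v)=tw(F,v)-\lambda(F,v)$. It is invariant under isotopy and additive. For the unknot, both terms are the class of $v\colon S^n\to S^\ell$, so $\theta(\cU,v)=0$.

Let $v$ and $v'$ be two normal fields on $F$. Since the normal bundle is trivial, $(F,v')$ can be deformed to the concatenation of $(F,v)$ with some $(\cU,v'')$. Hence $\theta$ does not depend on the field, and it defines a homomorphism from the group of knots to $\pi_nS^\ell$. By \eqref{eq:tref} its value on the generator $\cT$ is $3\omega$. Thus
$$tw(F,v)-\lambda(F,v)=3\,\cH(F)\,\omega$$
for all $F$ and $v$. Substituting \eqref{eq:lam} and \eqref{eq:lamimm} gives \eqref{eq:main} and \eqref{eq:mainimm}. In the canonical framing $v$ is the constant $c$, so its twisting is zero. Finally, for $\ell\neq3,7$ the order of $3\omega$ equals the order of the group of knots.
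\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:smale}]
Formula \eqref{eq:even} follows by taking Hopf invariants in \eqref{eq:main}. The reflection $(f,h)\mapsto(f,-h)$ is an automorphism of the group of knots. By the last sentence of Example~\ref{e:trefoil} it preserves $\theta(\cT)$, so it preserves $\cH$. Taking Hopf invariants in \eqref{eq:mainimm} for $F$ and for its mirror image, we get
$$6\,\cH(F)=2\,lk(L^+,L^-)-sl(L^\pm)+2\,\Omega_\bbQ(f)$$
for both signs. Add these two equations and use $sl(L)=sl(L^+)+sl(L^-)+2\,lk(L^+,L^-)$. This gives \eqref{eq:evenimm}.

For (b), apply $i_*$ to \eqref{eq:main} and \eqref{eq:mainimm}, and use \eqref{eq:smale} and Lemma~\ref{l:stiefel}.
\end{proof}

\subsection{The crossing change conjecture}

Let $F$ be a long knot with generic projection. Write $f(L\cup\Sigma)=A_1\sqcup\dots\sqcup A_m$, where each $A_j$ is a union of components. Let $\bL_j=\bL^+_j-\bL^-_j$ be the part of the cycle $\bL$ that lies over $A_j$.

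For $I\subset\{1,\dots,m\}$, choose a function $\chi_I$ on $\bbR^{3\ell-1}$ that equals $-1$ near $A_j$ for $j\in I$, and $1$ near the other $A_j$. The \textit{crossing change} along $I$ is the knot $F_I=(f,(\chi_I\circ f)h)$. Its isotopy class is well defined, since the height functions that lift $f$ to a knot with prescribed crossings form a convex set.

\begin{thm}\label{t:cross}
Let the projection of $F$ be generic, possibly with Whitney umbrellas.
\begin{enumerate}[(a)]
\item If $\ell$ is even and $m=2$, then
$$\cH(F_{\{1\}})-\cH(F)=\frac12lk(\bL_1,\bL_2).$$
\item If $\ell$ is odd, $\ell+1$ is not a power of two, and $m\geq2$, then
$$\cH(F_{\{1,2\}})+\cH(F_{\{1\}})+\cH(F_{\{2\}})+\cH(F)=lk(\bL_1,\bL_2)\in\bbZ_2.$$
\end{enumerate}
\end{thm}

Part (a) is the conjecture of \cite[\S4.3]{GT}; for immersions it is \cite[Theorem~2.5]{SAK}. If the $A_j$ are the connected components, it shows that
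$$\cH(F)+\frac14\sum_{j<k}lk(\bL_j,\bL_k)$$
depends only on the projection. Part (b) implies that the $\bbZ_2$-valued invariant has order two in Sakai's sense in these dimensions.

We reduce the theorem to the case of immersions by cancelling the umbrellas close to the double point set.

\begin{lemma}\label{l:cancel}
Let $U\subset\bbR^n$ be a compact tubular neighborhood of $L\cup\Sigma$. Then $F$ has a normal field that equals $e$ outside $U$.
\end{lemma}

\begin{proof}
Fix a framing. We must extend $\hat s|_{\partial U}$ to a map $U\to S^\ell$.

Consider the maps $\Psi_t(x,u)=\Psi(x,u,t,0)$ from \eqref{eq:Psi} on $U\times B$, where $B\subset\bbR^n$ is a large ball. Their zeros satisfy $x\in\bL^+$, and $|u|\leq1/\kappa$ by \eqref{eq:lip}. So there are no zeros on $\partial(U\times B)$. For $t>\max h-\min h$ there are no zeros at all. Hence the restriction of $\Psi_0$ to $\partial(U\times B)$ extends over $U\times B$ without zeros. By \eqref{eq:face}, the same holds for the map $(x,u)\mapsto(u,s(x))$, which is the $n$-fold suspension of $s$.

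It follows that the class of $s$ in the stable cohomotopy group $\pi^{\ell+1}_{st}(U,\partial U)$ is zero. This class is the coboundary of the class of $\hat s|_{\partial U}$. So $\hat s|_{\partial U}$ extends to a map from $U$ to $QS^\ell=\operatorname{colim}_k\Omega^kS^{\ell+k}$. By the Freudenthal theorem, the pair $(QS^\ell,S^\ell)$ is $(2\ell-1)$-connected. Since $\dim U=2\ell-1$, the extension can be deformed into $S^\ell$ relative to $\partial U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cross}]
Suppose first that $f$ is an immersion. A crossing change affects only the first term of \eqref{eq:evenimm}, and
$$lk(L_1^-+L_2^+,L_1^++L_2^-)-lk(L_1^++L_2^+,L_1^-+L_2^-)=lk(\bL_1,\bL_2).$$
This gives (a), as in \cite[\S4.3]{GT}. For (b), take the alternating sum of \eqref{eq:oddimm} over the four knots. The terms $\Omega(f)$ cancel. The terms $lk(L^+,L^-)$ contribute $2\,lk(\bL_1,\bL_2)=0$. By \eqref{eq:sum}, the terms $[L^+]$ contribute $lk(\bL_1,\bL_2)\,\omega$.

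Now let $f$ be generic. Choose bounded open neighborhoods $W_j\supset A_j$ with disjoint closures, and let $W$ be their union. Choose each $\chi_I$ to be constant on each $W_j$. Apply Lemma~\ref{l:cancel} with $f(U)\subset W$.

We use the relative form of the Compression Theorem of Rourke and Sanderson \cite[\S2]{RS}. It states that a normal field on a submanifold of $Q\times\bbR$, of dimension less than $\dim Q$, can be made vertical by an isotopy, and that the isotopy can be kept fixed over a compact subset of $Q$ near which the field is already vertical. We apply it with $Q=\bbR^{3\ell-1}\cup\{\infty\}$ and a neighborhood of $Q\setminus W$. It gives an isotopy $F^r=(f^r,h^r)$ of $F^0=F$, supported in $W\times\bbR$, such that $f^1$ is an immersion. After a small perturbation, both $f^1$ and the isotopy are generic.

All double and singular points of $f^r$ lie over $W$. Therefore $(f^r,(\chi_I\circ f^r)h^r)$ is an isotopy from $F_I$ to $(F^1)_I$, for every $I$. So the left-hand sides in the theorem are the same for $F$ and $F^1$.

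The zeros of $\Psi(x,u,t,0)$ for the family $F^r$ form a compact oriented $\ell$-manifold with corners. The maps $x$ and $y$ agree on its face $t=0$. The difference of the images, under $x$ and $y$, of its part over $W_j$ is thus a homology between the cycles $\bL_j$ of $F$ and of $F^1$. This homology lies in $(f^r)^{-1}(W_j)=f^{-1}(W_j)$, and these sets are disjoint for different $j$. So the right-hand sides are also the same for $F$ and $F^1$.
\end{proof}

\subsection{The exceptional dimensions}

\begin{proposition}\label{p:37}
For $\ell=3,7$ there is a long knot $F$ with $\cH(F)\neq0$ whose projection $f$ is an embedding, and for which $tw(F,-e)=0$ and $\Omega(f)=0$.
\end{proposition}

The canonical framing of such a knot can be chosen with $s\equiv e$. All the data in Theorem~\ref{t:main} then coincide with those of the unknot, so no formula in these data can compute $\cH$.

\begin{proof}
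It suffices to isotope $\cT$ into $\bbR^{3\ell-1}$. Then $L=\varnothing$, and since $\omega=0$, the rest follows from \eqref{eq:mainimm} and \eqref{eq:smale}.

Let $G_q$ be the space of degree one self-maps of $S^{q-1}$, and let $G$ be its stabilization. By \cite[Theorem~3.4]{HAE}, the group of $n$-knots of codimension $q\geq3$ is the triad group $\pi_{n+1}(G;SO,G_q)$. It fits in an exact sequence
$$\pi_{n+1}(G,SO)\to\pi_{n+1}(G;SO,G_q)\to\pi_n(G_q,SO_q),$$
compatible with raising $q$. A knot that comes from $\pi_{n+1}(G,SO)$ therefore comes from codimension $3\leq\ell$. As $\cT$ has order two, it is enough to show that $\pi_n(G_{\ell+1},SO_{\ell+1})$ has odd order. Comparing the evaluation fibrations over $S^\ell$ gives the exact sequence
$$\pi_nSO_\ell\xrightarrow{J}\pi_{n+\ell}S^\ell\to\pi_n(G_{\ell+1},SO_{\ell+1})\to\pi_{n-1}SO_\ell\xrightarrow{J}\pi_{n+\ell-1}S^\ell.$$

We use the notation and tables of Toda \cite{TOD}, and the classical fact that $J\colon\pi_\ell SO_\ell\to\pi_{2\ell}S^\ell$ is onto for $\ell=3,7$. For $\ell=3$, the groups $\pi_7S^3$ and $\pi_8S^3$ have order two, with generators $\nu'\eta$ and $\nu'\eta^2$. The groups $\pi_4SO_3$ and $\pi_5SO_3$ also have order two. Since $\nu'$ is in the image of $J$, both maps $J$ in the sequence are isomorphisms.

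For $\ell=7$, we have $\pi_{12}SO_7=0$ by \cite{MIM}. The $2$-primary part of $\pi_{20}S^7=\bbZ_6$ is generated by $\nu_7\sigma_{10}\nu_{17}=\sigma'\nu_{14}\nu_{17}$. This element is in the image of $J$ because $\sigma'$ is.
\end{proof}

\appendix
\section{The Whitehead square in Stiefel manifolds}\label{s:app}

Whitehead products in Stiefel manifolds were studied by \=Oshima \cite{OSH}, and we do not claim that the following lemma is new. We prove it in the form needed above. Let $V=V_{3\ell,2\ell}=SO_{3\ell}/SO_\ell$.

\begin{lemma}\label{l:stiefel}
The element $i_*\omega\in\pi_{2\ell-1}V$ has infinite order if $\ell$ is even. It has order two if $\ell$ is odd and $\ell+1$ is not a power of two.
\end{lemma}

\begin{proof}
For even $\ell$, the inclusion $SO_{\ell+1}\to SO_{3\ell}$ is injective on rational homotopy groups. Hence $\pi_{2\ell}(SO_{3\ell}/SO_{\ell+1})$ is finite, and so is the kernel of $i_*$.

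Let $\ell$ be odd, with $\ell+1$ not a power of two, and use cohomology modulo two. For $\ell\leq j\leq2\ell$, the group $H^j(V)$ has a single generator $x_j$, and in this range $Sq^kx_j=\binom jkx_{j+k}$, see \cite{BOR}.

Suppose that $i_*\omega=0$. Then $i\vee i$ extends to a map $g\colon S^\ell\times S^\ell\to V$. Let $Z$ be the mapping cone of its Hopf construction $S^{2\ell+1}\to SV$. We have $g^*x_{2\ell}=(g^*x_\ell)^2=0$. So $H^{j+1}(Z)\approx H^j(V)$ for $\ell\leq j\leq2\ell$, and the new cell gives a nonzero class $z\in H^{2\ell+2}(Z)$. Let $y_j\in H^{j+1}(Z)$ correspond to $x_j$.

Lift $y_\ell$ to classes relative to each of the two cones of $SV$. On the new cell $D^{\ell+1}\times D^{\ell+1}$, these lifts pull back to the relative generators of the two factors. Therefore
$$Sq^{\ell+1}y_\ell=y_\ell^2=z\neq0.$$

Put $\varphi_j=Sq^jy_{2\ell+1-j}$ for $1\leq j\leq\ell+1$. Let $q$ be a power of two that divides $\ell+1$. Then $2q\leq\ell+1$. We show by induction on $q$ that $\varphi_j=0$ whenever $j$ is an odd multiple of $q$. For $j=\ell+1$ this is a contradiction.

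Let $k$ be a positive multiple of $q$ with $q+k\leq\ell+1$. Apply the Adem relation
$$Sq^qSq^k=\binom{k-1}{q}Sq^{q+k}+\sum_{0<d\leq q/2}\binom{k-d-1}{q-2d}Sq^{q+k-d}Sq^d$$
to $y_{2\ell+1-q-k}$. The terms of the sum give multiples of $\varphi_{q+k-d}$. They vanish by induction, since $q$ does not divide $d$. Hence
$$\binom{2\ell+1-q-k}{k}\varphi_q=\binom{k-1}{q}\varphi_{q+k}.$$
For $k=q$ the right coefficient is zero. The left one is odd, because $2\ell+1\equiv-1\pmod{2q}$. So $\varphi_q=0$. If $k$ is a multiple of $2q$, the right coefficient is odd, so $\varphi_{q+k}=0$.
\end{proof}

\end{document}
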